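\documentclass[12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Perfect rectification by nonuniform friction in inertial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that an inertial particle in a sinusoidal potential, with phase-shifted sinusoidal friction and a symmetric drive, carries a small ratchet current. We prove that this current exists and that it becomes large at low temperature. For small mean friction $\gamma_0$, the force at which the particle passes from the locked to the running state differs between the two directions by an explicit amount of order $\gamma_0^2$. For amplitudes between these two forces, the motion becomes strictly one-way as the temperature tends to zero. The current then exceeds unity in reduced units, however weak the modulation of the friction, and the Stokes efficiency exceeds 48 per cent. This holds for adiabatic and for slow square-wave driving. We also prove that the adiabatic current is nonzero for almost all values of friction, amplitude and temperature.
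\end{abstract}
\maketitle

\section{Introduction}

A ratchet converts a drive of zero mean into a directed current \cite{Reim}. The necessary asymmetry is usually placed in the potential or in the time course of the drive. It can also be placed in the medium, by letting the friction vary in space out of phase with a symmetric potential \cite{Butt,Dan}. In the overdamped case the friction enters only the prefactors of the hopping rates. A slow drive that leaves the barriers standing then gives a current which vanishes with the temperature.

Reenbohn, Saikia, Roy and Mahato \cite{RSRM} found numerically that the effect is also present in inertial systems. At weak friction their adiabatic current has a narrow peak as a function of the amplitude, and they concluded that nonuniform friction is a weak means of rectification. Later numerical studies also found small currents and efficiencies \cite{RM,SM,KRM}. At $\gamma_0=0.035$ and $T=0.4$, for instance, the mean velocities for the two signs of the force sum to about $-0.08$ at the peak \cite{RM}, and the Stokes efficiency under a square wave is of order $10^{-5}$ \cite{SM}. We know of no earlier proof that the current in this model is nonzero, and of no formula for the peak.

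Under a constant force a weakly damped particle has a locked and a running state. Risken and Vollmer \cite{Risk} showed, by averaging the energy over a period, that at low temperature the two exchange dominance at a definite force. The lifetimes of these states and the associated nonequilibrium potential were studied in \cite{BJ,GT,CY}. This leading-order theory cannot produce the ratchet current, because the energy dissipated along an undamped orbit is the same in both directions. Indeed, the direction-dependent retrapping found at this order for Josephson junctions needs a friction law that is asymmetric in the velocity \cite{Stein}.

We carry the theory one order further and control the error. The physical picture is as follows. A running particle is caught when it fails to clear a peak of the potential. Friction met just before a peak slows it where it can least afford the loss, whereas friction met just after a peak is partly made up before the next one. The running state is therefore slightly more stable in one direction. The difference sits in an Arrhenius exponent, so at low temperature it decides whether the particle runs at all.

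In section II we set up the model and two tools. Section III contains the results, first for the adiabatic case and then for the square wave. Section IV discusses the efficiency and the limits of the analysis.

\section{The Method}

In the reduced units of \cite{RSRM} the Langevin equation is
\begin{equation}
\ddot x=-\gamma(x)\dot x+\cos x+F(t)+\sqrt{\gamma(x)T}\,\xi(t),\qquad
\gamma(x)=\gamma_0[1-\lambda\sin(x+\phi)],
\label{model}
\end{equation}
with Gaussian noise, $\langle\xi(t)\xi(t')\rangle=2\delta(t-t')$. We fix $0<\lambda<1$ and $0<\phi<\pi$. Changing the sign of $\phi$ reverses the current, and for $\lambda\sin\phi=0$ the current vanishes by symmetry. The force $F(t)=\pm F_0$ changes sign after each interval $T_\Omega$, and the current $J$ is the long-time value of $\langle x(t)\rangle/t$. In the adiabatic case $J$ is the mean of the drift velocities at the constant forces $\pm F_0$, which is half the quantity $\langle\Delta v\rangle$ of \cite{RSRM}. Initial velocities have a finite fourth moment.

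Put
\[
\ep=\gamma_0,\qquad u=F_0/\gamma_0,\qquad a=\lambda\cos\phi,\qquad b=\lambda\sin\phi .
\]
For the force $\pm F_0$ let $\theta=\pm(x+\pi/2)$ and $v=\dot\theta$. Both cases then read
\begin{equation}
dv=-[U'(\theta)+\ep wv]\,dt+\sqrt{2T\ep w}\,dB,\qquad U=\cos\theta-\ep u\theta,
\label{sde}
\end{equation}
where $B$ is a Wiener process and $w=1+a\cos\theta+\beta\sin\theta$. The only difference is that $\beta=-b$ for the force to the right and $\beta=b$ for the force to the left.

We write $E=v^2/2+\cos\theta$ and $H=E-\ep u\theta$. The potential $U$ has a maximum at $\theta_s=-\arcsin\ep u$, and the barrier seen from the preceding minimum is
\begin{equation}
\Delta U=2\sqrt{1-F_0^2}-2F_0\arccos F_0=2-\pi\ep u+O(\ep^2)<2 .
\label{dU}
\end{equation}
The set $\{\theta_s-2\pi<\theta<\theta_s,\ H<U(\theta_s)\}$ will be called the trap. Without noise, every trajectory in it tends to the bottom of the well.

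An overline denotes an average over $\theta$. For $E\ge1$ define
\begin{equation}
\rho(\theta,E)=\sqrt{2(E-\cos\theta)},\qquad m=\ov{\rho},\qquad s=\ov{w\rho},\qquad n=\ov{w\rho^2}=2E-a .
\end{equation}
These averages do not depend on $\beta$. The function $s(E)$ is increasing and concave, with $s(1)=(4/\pi)(1-a/3)$. For $u\ge s(1)$ define $E_u$ by $s(E_u)=u$, and put
\begin{equation}
W_0(u)=\int_1^{E_u}\Big(\frac us-1\Big)dE,\qquad W_0'(u)=\int_1^{E_u}\frac{dE}{s}.
\end{equation}
This is the leading-order barrier of the running state. It increases from $0$ to $\infty$, so $W_0(u_*)=2$ has a unique solution $u_*$. For $a=0$ this is the Risken--Vollmer value $u_*\approx3.36$ \cite{Risk}.

Following Freidlin and Wentzell \cite{FW}, we replace the noise by a control $\chi(t)$ with a cost $S$:
\begin{equation}
\dot v=-U'-\ep wv+2\ep w\chi,\qquad S=\int\ep w\chi^2\,dt .
\label{ctrl}
\end{equation}
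Motion with $\chi=0$ is called free. The generator $\cal L$ of (\ref{sde}) satisfies
\begin{equation}
{\cal L}e^{\Psi/T}=e^{\Psi/T}\Big(\frac{{\cal H}\Psi}{T}+\ep w\Psi_{vv}\Big),\qquad
{\cal H}\Psi=v\Psi_\theta-(U'+\ep wv)\Psi_v+\ep w\Psi_v^2 .
\label{gen}
\end{equation}
Our first tool is a version of their metastability argument for the degenerate process $X_t=(\theta \bmod 2\pi,v)$.

\begin{lemma}\label{noise}
Fix $\ep,u,\beta$ and $0<\alpha_0<\alpha$. Let $D$ be compact, $A\subset D$ open, and $\Psi$ smooth on $D$. Suppose that
(a) ${\cal H}\Psi<0$ on $D\setminus A$;
(b) $\min_{\partial D}\Psi-\sup_A\Psi>\alpha$;
(c) $A$ can be reached from every point at a cost below $\alpha_0$.
Then ${\rm Prob}(X_t\in D)\to1$ as $T\to0$, uniformly for $t\ge t_1=e^{\alpha/T}$ and for initial laws with bounded $\langle v^4\rangle$.
\end{lemma}

\pf For $T\le1$ we have ${\cal L}v^4\le C-cv^4$, so $\langle v^4\rangle$ is bounded for all time. By the Markov property it suffices to treat $t=t_1$.

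Let $\omega=\sqrt{2T}B$. The variables $\theta$ and $v-\sqrt{\ep w}\,\omega$ obey an ordinary differential equation in which $\omega$ appears undifferentiated. The solution is therefore continuous in the initial point and in $\omega$, in the uniform norm. A control corresponds to a path with $\dot\omega_0=2\sqrt{\ep w}\,\chi$ and $\frac14\int\dot\omega_0^2\,dt=S$. By Schilder's theorem \cite{FW}, each neighbourhood of $\omega_0$ has probability at least $e^{-(S+o(1))/T}$.

Given $R$, condition (c) and a finite covering thus give a time $t_0$ with the following property. For small $T$, from any point with $|v|\le R$ the process hits $A$ within $t_0$ with probability at least $e^{-\alpha_0/T}$. Consider the $N=\lfloor t_1/t_0\rfloor$ times $0,t_0,\dots,(N-1)t_0$. By Markov's inequality, $|v|\le R$ at half of them or more, except with probability $C/R^4$. The probability of missing $A$ up to $t_1$ is therefore at most
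\[
C/R^4+(1-e^{-\alpha_0/T})^{N/2}.
\]
This vanishes as $T\to0$ and then $R\to\infty$.

Normalize $\sup_A\Psi=0$. By (a) and (\ref{gen}), ${\cal L}e^{\Psi/T}\le C/T$ on $D$ for small $T$. By Dynkin's formula, the probability of leaving $D$ within a time $t_1$ after hitting $A$ is at most $(1+Ct_1/T)\exp(-\min_{\partial D}\Psi/T)$. This tends to zero by (b).\eop

The second tool is a change of variables that remains accurate close to the separatrix. Fix $K>u_*$. Let $u_1=(1+\delta_1)s(1)<u_*$, where the small constant $\delta_1$ is chosen in Lemma \ref{paths}. Choose $M$ so large that $w\rho>K+1$ for $E\ge M-2$, and that
\[
\int_{E_u}^M(1-u/s)\,dE\ge W_0(u)+1\qquad\hbox{for } s(1)\le u\le K .
\]
From here on $\ep$ is small, and $C$, $c$ and the $O$-terms depend only on $\lambda,\phi,K$ unless stated otherwise.

For $u_1\le u\le K$ and $1<h\le M$ put
\[
g=w\rho(\theta,h),\qquad \mu=u/s(h),\qquad G=\int_0^\theta(g-s)\,d\theta .
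\]
With subscripts $\theta,h$ denoting derivatives, define
\begin{align}
P_0&=1-\mu,& e_1&=-\mu G,\nonumber\\
sP_1&=\mu\,\ov{g_he_1}+P_0\,\ov{g\,e_{1h}},&
e_2&=\int_0^\theta\big[g(P_1-P_0e_{1h})-\mu g_he_1\big]d\theta .
\label{def}
\end{align}
The choice of $P_1$ makes $e_2$ periodic. Set $e=h+\ep e_1+\ep^2e_2$, $P=P_0+\ep P_1$ and $d_0=\ep^{3/2}$.

\begin{lemma}\label{chart}
The relation $E=e(\theta,h)$ with $1+d_0\le h\le M$ defines smooth coordinates $(\theta,h)$ on a compact annulus $D_r\subset\{v>0\}$. There $h=E$ at $\theta=0$, $v/\rho(\theta,h)=1+O(\ep^{1/4})$, and
\begin{equation}
e_\theta=\ep\Big[u-wv+wv\,\frac{P+r}{e_h}\Big],\qquad |r(\theta,h)|\le\kappa(h):=\frac{C_0\ep^2}{h-1}.
\label{key}
\end{equation}
\end{lemma}

\pf Let $d=h-1$, $\ell=1+|\ln d|$ and $|\theta|\le\pi$. Then $\rho^2$ is comparable to $\theta^2+d$, and $|\partial_h^kg|\le C\rho^{1-2k}$. Also
\[
\ov{\rho^{-1}}\le C\ell,\qquad \ov{\rho^{-2}}\le Cd^{-1/2},\qquad \ov{\rho^{-3}}\le C/d,\qquad \ell^2\le C/d .
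\]
Inserting these in (\ref{def}) and in its $h$-derivatives gives
\begin{gather*}
|e_1|\le C|\theta|\le C\rho,\qquad |\mu'|+|e_{1h}|+|P_1|\le C\ell,\qquad |e_2|\le C\ell\rho,\\
|\mu''|+|e_{1hh}|+|P_1'|+|e_{2h}|\le C/d .
\end{gather*}
For $d\ge d_0$ it follows that $e_h=1+o(1)$ and $|e-h|\le C\ep\rho\le C\ep^{1/4}\rho^2$. This proves the first assertions. Taylor's formula gives
\begin{align*}
wv&=g+\ep g_he_1+O(\ep^2\ell+\ep^2/\rho),\\
1-P/e_h&=\mu-\ep(P_1-P_0e_{1h})+O(\ep^2/d).
\end{align*}
Both $\ell$ and $1/\rho$ are $O(\rho/d)$. Multiplying the two expansions, we obtain
\[
u-wv(1-P/e_h)=e_{1\theta}+\ep e_{2\theta}+O(\rho\ep^2/d),
\]
which is (\ref{key}).\eop

In $D_r$ we have $dE/d\theta=\ep(u-wv+2w\chi)$. Write $\chi=vy/e_h$ and $d\tau=\ep wv\,e_h^{-2}\,d\theta$. Equation (\ref{key}) turns the control problem into
\begin{equation}
\frac{dh}{d\tau}=2y-P-r,\qquad S=\int y^2\,d\tau .
\label{oned}
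\end{equation}
Likewise, for a function $\Phi(h)$,
\begin{equation}
{\cal H}\Phi=\ep wv^2e_h^{-2}\,\Phi'\,(\Phi'-P-r).
\label{HPhi}
\end{equation}

We have $|P_0|\ge c|h-E_u|$, $|P_1|\le C\ell$ and $E_u-1\ge c$. Hence there is a constant $C_1$ such that, outside the \emph{core} $|h-E_u|\le C_1\ep$, the function $P$ has the sign of $h-E_u$ and $|P|\ge\max(\ep,4\kappa)$. In the core $P=O(\ep)$. By (\ref{oned}), free motion stays in $D_r$ and enters the core. We put
\begin{equation}
W=-\int_1^{E_u}P\,dh,\qquad A_r=\{|h-E_u|<2C_1\ep\},
\end{equation}
and note that $\int_{1+d_0}^M\kappa\,dh=O(\ep^2|\ln\ep|)=o(d_0)$.

\section{Analytical Results}
\subsection{Adiabatic Case}

Define
\begin{align}
Q(E)&=3ms+2s^2-4n-2(E-1)ss',\\
I(u)&=\int_1^{E_u}\frac{u}{3s^2}\Big[\frac us\,Q+2(n-s^2)\Big]dE .
\label{I}
\end{align}
With $E_*=E_{u_*}$, put $v_*=1/m'(E_*)$ and
\begin{equation}
F_{L,R}=u_*\gamma_0-\frac{\pi u_*\pm\lambda\sin\phi\;I(u_*)}{W_0'(u_*)}\,\gamma_0^2 ,
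\label{FLR}
\end{equation}
where the upper sign belongs to $F_L$. The numbers $u_*$, $v_*$, $I(u_*)$ and $W_0'(u_*)$ depend only on $\lambda\cos\phi$.

\begin{theorem}\label{main}
Let $0<\lambda<1$, $0<\phi<\pi$ and $K>u_*$. Then $I(u_*)>0$, so that $F_L<F_R$, and $v_*>2$. There is a constant $C$ such that, for all sufficiently small $\gamma_0$ and $0<F_0\le K\gamma_0$,
\[
\lim_{T\to0}J=\begin{cases}
0,& F_0<F_L-C\gamma_0^{5/2},\\
-\frac12v_*+O(\gamma_0),& F_L+C\gamma_0^{5/2}<F_0<F_R-C\gamma_0^{5/2},\\
O(\gamma_0),& F_0>F_R+C\gamma_0^{5/2}.
\end{cases}
\]
In the middle range the drift velocity tends to zero under the force $+F_0$, and to $-v_*+O(\gamma_0)$ under the force $-F_0$.
\end{theorem}

The proof compares $W$ with $\Delta U$. We first show that $W$ depends on the direction, with a definite sign.

\begin{lemma}\label{sign}
We have $W=W_0(u)+\ep\beta I(u)$, and $I(u)>0$ for all $u>s(1)$ and $|a|<1$.
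\end{lemma}

\pf Let $w_0=1+a\cos\theta$, $z=\rho(0,h)^3/3$ and $\Gamma=\rho^3/3-z$. Since $\rho\rho_\theta=\sin\theta$, we have $G=G_0+\beta\Gamma$. Here $G_0=\int_0^\theta(w_0\rho-s)\,d\theta$ is odd in $\theta$ and $\Gamma$ is even. Also $g_h=w_0/\rho+\beta\rho_\theta$. Parity and an integration by parts give
\[
\ov{g_hG}=\beta\big(\ov{w_0\Gamma/\rho}+\ov{\rho_\theta G_0}\big)=\beta\big(ms-\tfrac23n-zs'\big).
\]
From $g=s+G_\theta$ we get $\ov{gG}=\beta s\ov\Gamma$, and hence $\ov{gG_h}=\beta(s\ov\Gamma)'-\ov{g_hG}$. Further, $\ov\Gamma{}'=m-z'$ and $\mu'=-\mu s'/s$. Substitution in (\ref{def}) yields
\begin{equation}
-P_1=\frac{\beta\mu}{s}\Big[(2\mu-1)\big(ms-\tfrac23n-zs'\big)-(\mu-1)s(m-z')\Big].
\label{P1}
\end{equation}
For any function $Y(h)$,
\[
[\mu(\mu-1)Y]'=\frac\mu s\big[(\mu-1)sY'-(2\mu-1)s'Y\big].
\]
With the choice $Y=z-\frac23(h-1)s$, equation (\ref{P1}) becomes
\[
-P_1=\frac{\beta\mu}{3s}\big[\mu Q+2(n-s^2)\big]+\beta\,[\mu(\mu-1)Y]' .
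\]
The last term integrates to zero, because $Y(1)=0$ and $\mu(E_u)=1$. This proves the formula for $W$.

For the sign, note that $w_0>0$ and $\ov{w_0}=1$. Also $m'=\ov{1/\rho}$, $s'=\ov{w_0/\rho}$ and $s''=-\ov{w_0/\rho^3}$. Four applications of the Cauchy--Schwarz inequality give
\[
n\ge s^2,\qquad mm'\ge1,\qquad ss'\ge1,\qquad (ss')'=s'^2+ss''\le0 .
\]
In particular $m's+ms'\ge2\sqrt{mm'ss'}\ge2$, and so
\[
Q'=3(m's+ms')+2ss'-8-2(E-1)(ss')'\ge0 .
\]
As $E\to1$ we have $(E-1)s'\to0$ and $m\to4/\pi$. Therefore
\[
Q(1)=\Big(\frac{80}{\pi^2}-8\Big)+\Big(4-\frac{112}{3\pi^2}\Big)a+\frac{32}{9\pi^2}\,a^2 .
\]
The three coefficients are $0.105\ldots$, $0.217\ldots$ and $0.360\ldots$, so $Q(1)>0.07$ for every $a$. The integrand of (\ref{I}) is thus positive.\eop

Next we construct the paths between the two states. The cost of locking has to be found to accuracy $o(\ep)$, since the two directions differ only at order $\ep$.

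\begin{lemma}\label{paths}
The following hold from every initial point.

(i) For $u_1\le u\le K$, the set $A_r$ can be reached at a cost below $\Delta U+\delta$, for any $\delta>0$.

(ii) For $u_1\le u\le K$, the trap can be reached at a cost below $W+Cd_0$.

(iii) For $0<u\le u_1$, the trap can be reached at a cost below $1$.
\end{lemma}

\pf \emph{Free motion.} Here $\dot H=-\ep wv^2$, so $\theta$ is bounded below. A particle moving to the right can come to rest only where $U'\ge0$, and it is then in a trap or at an equilibrium. Hence a free trajectory either is bounded and tends to an equilibrium, or runs to $\theta=+\infty$ with $v>0$ from some time on. Two points close to one equilibrium can be joined in unit time by a cubic $\theta(t)$, at a cost that vanishes with their distance from it.

A trajectory that runs eventually has $E\le M-2$, by the choice of $M$. Over a period starting at $\theta=0$ with energy $E\in[1,M]$, the energy changes by $O(\ep)$ and $v=\rho(\theta,E)+O(\ep^{1/2})$. The net change is therefore
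\begin{equation}
2\pi\ep\,[u-s(E)]+O(\ep^{3/2}).
\label{step}
\end{equation}
If $u\ge u_1$ and $E<1+d_0$, this takes the energy above $1+d_0$. So for $u\ge u_1$ every running trajectory enters $D_r$, and then the core.

(i) It remains to start near the bottom of the well or near the saddle. The left unstable branch of the saddle falls to the bottom. Its time reverse solves (\ref{ctrl}) with $\chi=v$, and climbs to the saddle at cost $\int\ep wv^2dt=\Delta U$.

We then follow the right unstable branch, on which $E=1+O(\ep)$ for $\theta\le2\pi$. It could come to rest before $2\pi$ only at a point with $\cos\theta=1-O(\ep)$ and $U'\ge0$, that is, at $\theta=2\pi-O(\ep^{1/2})$. But there the estimate leading to (\ref{step}) gives $E\ge1+c\ep$, which excludes rest. The branch therefore reaches $\theta=2\pi$ inside $D_r$ and goes on to the core.

(ii) It remains to start in the core. Consider the descent
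\[
dh/d\tau=-\nu(h),\qquad \nu=\max(-P,\ep),
\]
from $h=E_u$ to $h=1+d_0$. Choose the solution that ends at $\theta=0$ modulo $2\pi$. To join it, first move to the level $h=E_u$ with $|dh/d\tau|=\ep$. Then hold $h$ fixed for at most one period, until $\theta$ has the required value. By (\ref{oned}), $y=O(\ep)$ throughout the core, and all motion there costs $O(\ep^2)$. Below the core $y=P+r/2$, and the cost is
\[
\int\frac{(P+r/2)^2}{|P|}\,dh=\int\big(|P|+O(\kappa)\big)dh=W+O(d_0).
\]

We now alter the last period, $-2\pi\le\theta\le0$, in which $h-1=O(\ep)$. Let $\zeta(\theta)$ rise smoothly from $0$ for $\theta\le-3\pi/2$ to $1$ for $\theta\ge-\pi/2$. Replace $E(\theta)$ by $E(\theta)-2d_0\zeta(\theta)$, and end the path at $\theta=-\ep^{1/2}$. On the altered part $v^2\ge c\ep\gg d_0$, so $v$ changes by $O(d_0/v)$. The cost per unit $\theta$ is
\[
\frac{(dE/d\theta-\ep u+\ep wv)^2}{4\ep wv},
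\]
where the bracket was originally $O(\ep v)$. This quantity changes by $O(d_0+\ep d_0/v)=O(d_0)$.

On the original path $dH/d\theta=O(\ep v)=O(\ep^{3/2})$ for $-\ep^{1/2}\le\theta\le0$, and $H=1+d_0$ at $\theta=0$. The altered path therefore ends with
\[
H=1-d_0+O(\ep^2)<1\le U(\theta_s).
\]
Since $-\ep^{1/2}<\theta_s$, its endpoint lies in the trap.

(iii) By (\ref{step}), a trajectory that runs eventually crosses $\theta=0$ modulo $2\pi$ with $s(E)\le(1+2\delta_1)s(1)$. At that point $E-1\le C\delta_1$. Switch on $\chi=-\delta_1v$, which multiplies the friction by $1+2\delta_1$. Each period now removes an energy of at least $c\ep\delta_1$ and costs $O(\ep\delta_1^2)$. The particle therefore comes to rest, or tends to an equilibrium, at a total cost $O(\delta_1^2)$. We fix $\delta_1$ so that this is below $1/2$.\eop

\noindent{\it Proof of Theorem \ref{main}.} We treat each direction separately.

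\emph{Locked case.} Suppose that $u\le u_1$, or that $W<\Delta U-C_2d_0$ with $C_2$ large. Keeping $\ep$ fixed, take small $\delta,\eta>0$. Let $D$ be the part of the trap with $H\le U(\theta_s)-\delta$, and let $\Psi=(1-\eta)H+\eta^2vU'$. Then
\[
{\cal H}\Psi=-\eta(1-\eta)\ep wv^2-\eta^2U'^2+O(\eta^2)(v^2+|vU'|)+O(\eta^4)U'^2 .
\]
For small $\eta$ this is negative on $D$ except at the bottom of the well. Let $A$ be a small neighbourhood of the bottom. The difference in condition (b) of Lemma \ref{noise} can be made as close to $\Delta U$ as we wish. By Lemma \ref{paths}(ii) and (iii), Lemma \ref{noise} applies with some $\alpha<\Delta U<2$.

\emph{Running case.} Suppose that $u\ge u_1$ and $W>\Delta U+C_2d_0$. Take $D=D_r$, $A=A_r$ and $\Psi=\Phi(h)$. Here $\Phi$ is smooth, $\Phi(E_u)=0$, and
\[
\Phi'=P+2\kappa\ \hbox{ below the core},\qquad \Phi'=P-2\kappa\ \hbox{ above it},\qquad \Phi'=O(\ep)\ \hbox{ in it}.
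\]
By (\ref{HPhi}), ${\cal H}\Phi<0$ outside the core. Moreover $\Phi=O(\ep^2)$ on $A_r$, $\Phi(1+d_0)=W+O(d_0)$ and $\Phi(M)>W$. By Lemma \ref{paths}(i), Lemma \ref{noise} applies with some $\alpha$ between $\Delta U$ and $2$.

\emph{Mean velocities.} In both cases $D$ is compact and is preserved by the free motion, which converges uniformly on $D$ to one attractor. In the locked case this is the bottom of the well. In the running case the return map on $\theta=0$ has derivative $\exp(-\ep\int_0^{2\pi}w\,d\theta/v)<1$, so the attractor is a periodic orbit. It lies in the core, where $v=\rho(\theta,E_u)+O(\ep)$. The time averages $V_k$ of $v^k$ on the attractor are therefore zero in the locked case, and
\begin{equation}
V_1=\frac1{m'(E_u)}+O(\ep),\qquad V_2=\frac{m(E_u)}{m'(E_u)}+O(\ep)
\label{Vk}
\end{equation}
in the running case.

Given $\delta>0$, choose $t_2$ so that free time averages over a duration $t_2$, started anywhere in $D$, are within $\delta$ of $V_k$. On an interval of this fixed length the noisy path converges in probability to the free one as $T\to0$. The exceptional events are controlled by the bound on $\langle v^4\rangle$. Lemma \ref{noise} thus gives, for small $T$,
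\begin{equation}
\Big|\frac1{t_2}\int_t^{t+t_2}\langle v^k\rangle\,dt'-V_k\Big|\le2\delta\qquad(k=1,2;\ \ t\ge e^{\alpha/T}).
\label{avg}
\end{equation}
In particular the drift velocity tends to $V_1$.

\emph{The window.} By (\ref{dU}) and Lemma \ref{sign},
\[
W-\Delta U=\big[W_0(u)-2+\ep(\beta I(u)+\pi u)\big]+O(\ep^2).
\]
The bracket is smooth in $u$, with derivative at least $c$ on $[u_1,K]$. It vanishes at $u=F_L/\ep+O(\ep^2)$ for $\beta=b$, and at $u=F_R/\ep+O(\ep^2)$ for $\beta=-b$. Up to the margins $C\gamma_0^{5/2}$, the particle is therefore locked in both directions below $F_L$. Between $F_L$ and $F_R$ it runs only to the left, and there $u=u_*+O(\ep)$. Above $F_R$ it runs in both directions, with speeds that agree to $O(\ep)$ by (\ref{Vk}).

\emph{The bound on $v_*$.} Suppose that $E_*\le3$. Then $u_*\le\sqrt{n(E_*)}\le\sqrt{6-a}$, and so $q=u_*/s(1)<3$. The concave function $s$ lies above its chord, which gives
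\[
W_0(u_*)\le(E_*-1)\Big(\frac{q\ln q}{q-1}-1\Big)<1.3 .
\]
This contradicts $W_0(u_*)=2$. Hence $E_*>3$ and $v_*\ge\sqrt{2(E_*-1)}>2$.\eop

Analyticity carries the existence of the current from this corner of parameter space to the rest of it.

\begin{theorem}\label{generic}
For $0<\lambda<1$ and $\sin\phi\ne0$, the adiabatic current is a real-analytic function of $(\gamma_0,F_0,T)\in(0,\infty)^3$. It is nonzero on an open dense set whose complement has measure zero.
\end{theorem}

\pf In this proof constants may depend on all parameters. Rescale time and velocity by $t\to kt$, $v\to v/k$ with $k=(\gamma_0T)^{1/3}$. Equation (\ref{sde}) becomes
\[
dv=(p_1\sin\theta+p_2-p_3wv)\,dt+\sqrt{2w}\,dB,\qquad p=(k^{-2},\,F_0k^{-2},\,\gamma_0/k),
\]
so that the parameters enter only the drift. For $0<\eta<p_3/2$, the function $\Lambda=e^{\eta v^2}$ satisfies ${\cal L}\Lambda\le(C-cv^2)\Lambda$, locally uniformly in $p$. Let $\Pi_p$ be the time-one transition operator on functions with norm $\sup|f|/\Lambda$.

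The process has a smooth transition density by H\"ormander's theorem, and any two points can be joined by a control. Together with the Lyapunov inequality, these properties imply that the powers of $\Pi_p$ converge geometrically in operator norm to the stationary average \cite{MSH}. Thus $1$ is a simple isolated eigenvalue.

Girsanov's formula gives
\[
\Pi_{p+\zeta}f=\Big\langle f(X_1)\exp\Big(\int_0^1y\,dB-\frac12\int_0^1y^2dt\Big)\Big\rangle,\qquad
y=\frac{\zeta_1\sin\theta+\zeta_2-\zeta_3wv}{\sqrt{2w}} .
\]
We use it to define $\Pi_{p+\zeta}$ for complex $\zeta$. The modulus of the exponential is the Girsanov density for ${\rm Re}\,\zeta$, multiplied by at most $\exp[C|\zeta|^2\int_0^1(1+v^2)dt]$. For real parameters near $p$, the process $\Lambda(X_t)\exp\int_0^t(cv^2-C)dt'$ is a supermartingale. Hence $\Pi_{p+\zeta}$ is uniformly bounded for small complex $\zeta$. Since the integrand is entire in $\zeta$, the operator is holomorphic.

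The spectral projection of a simple isolated eigenvalue of a holomorphic family is holomorphic \cite{Kato}. Applied to the function $v$, it gives the drift velocity. So $J$ is analytic on a connected domain, and by Theorem \ref{main} it is not identically zero. Its zero set is therefore closed and has measure zero.\eop

\subsection{Non-adiabatic case}

The estimates above are uniform in the initial state, so they survive repeated reversals of the force.

\begin{theorem}\label{square}
The conclusions of Theorem \ref{main} hold for the square-wave drive, uniformly over all half-periods $T_\Omega\ge e^{2/T}$. In the middle range of amplitudes, the Stokes efficiency $\eta_S=J^2/|\langle v^2\rangle-T|$ of \cite{Mach,SM}, with $\langle v^2\rangle$ averaged over time, satisfies
\[
\lim_{T\to0}\eta_S=\frac1{2m(E_*)m'(E_*)}+O(\gamma_0)>0.48
\]
for sufficiently small $\gamma_0$.
\end{theorem}

\pf The inequality ${\cal L}v^4\le C-cv^4$ holds for both signs of the force, so $\langle v^4\rangle$ is bounded at all reversals. Hence (\ref{avg}) applies in every half-period, with $t$ counted from its start. Because $\alpha<2$, the initial interval of length $e^{\alpha/T}$ is a vanishing fraction of $T_\Omega$, and its contribution to the averages tends to zero. The averages of $v$ and $v^2$ over each half-period thus tend to $V_1$ and $V_2$, uniformly over the half-periods. This proves the first statement.

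In the middle range, (\ref{Vk}) gives $J\to-1/(2m')$ and $\langle v^2\rangle\to m/(2m')$ at $E_*$, up to $O(\gamma_0)$. Since $E_*>3$, the largest and smallest values of $\rho(\theta,E_*)$ have a ratio below $\sqrt2$. The Kantorovich inequality then gives
\[
mm'=\ov\rho\;\ov{1/\rho}\le\frac{(1+\sqrt2)^2}{4\sqrt2}<1.031 ,
\]
and the bound follows.\eop

\section{Discussion and Conclusion}

At weak friction and low temperature the ratchet current has a single plateau in the range $F_0\le K\gamma_0$. It lies near $u_*\gamma_0$, its height is $v_*/2+O(\gamma_0)$, and its width is
\[
F_R-F_L=\frac{2I(u_*)}{W_0'(u_*)}\,\lambda\sin\phi\;\gamma_0^2 .
\]
Weakening the asymmetry narrows the plateau but does not remove it or reduce its height below unity. The direction is negative for $0<\phi<\pi$, and the position and width grow with $\gamma_0$. These features agree with those of the peak observed in \cite{RSRM}, which we interpret as the thermally rounded form of the plateau.

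The same analysis shows how a large current can go together with little useful work. A load $L$ opposing the current changes the two forces to $F_0+L$ on the right and $F_0-L$ on the left, and our proof treats the two directions independently. At the centre of the plateau the full current therefore persists for $L<(F_R-F_L)/2-C\gamma_0^{5/2}$. The ratio of work against the load to input energy then tends to $L/F_0$. Over this range of loads it reaches only
\[
\frac{\lambda\sin\phi\;I(u_*)}{u_*W_0'(u_*)}\,\gamma_0+O(\gamma_0^{3/2}),
\]
although the rectification is perfect.

Theorems \ref{main} and \ref{square} take $T\to0$ at fixed small $\gamma_0$, and we have not estimated how small these two parameters must be. They do not give the value of the current at $T=0.4$. They also do not cover fast drives, amplitudes much larger than $\gamma_0$, or the current reversals seen at higher temperatures \cite{RSRM,RM}. Theorem \ref{generic} holds for the full range of friction, amplitude and temperature, but it gives neither the sign nor the size of the current. Within these limits, the ratchet effect reported in \cite{RSRM} is established, and inertia allows an arbitrarily weak phase-shifted modulation of the friction to produce one-way transport.

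\begin{thebibliography}{99}
\bibitem{Reim} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{Butt} M. B\"uttiker, Z. Phys. B {\bf 68}, 161 (1987).
\bibitem{Dan} D. Dan, M. C. Mahato and A. M. Jayannavar, Phys. Rev. E {\bf 60}, 6421 (1999); {\bf 63}, 056307 (2001).
\bibitem{RSRM} W. L. Reenbohn, S. Saikia, R. Roy and M. C. Mahato, {\it Motional dispersions and ratchet effect in inertial systems}, arXiv:0805.0077.
\bibitem{RM} W. L. Reenbohn and M. C. Mahato, arXiv:0807.2725.
\bibitem{SM} S. Saikia and M. C. Mahato, arXiv:0807.4395.
\bibitem{KRM} D. Kharkongor, W. L. Reenbohn and M. C. Mahato, arXiv:1711.10243.
\bibitem{Risk} H. Risken and H. D. Vollmer, Z. Phys. B {\bf 33}, 297 (1979); H. Risken, {\it The Fokker--Planck Equation} (Springer, Berlin, 1996), Chap. 11.
\bibitem{BJ} E. Ben-Jacob, D. J. Bergman, B. J. Matkowsky and Z. Schuss, Phys. Rev. A {\bf 26}, 2805 (1982).
\bibitem{GT} R. Graham and T. T\'el, Phys. Rev. A {\bf 33}, 1322 (1986).
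\bibitem{CY} L. Cheng and N. K. Yip, Physica D {\bf 297}, 1 (2015).
\bibitem{Stein} J. F. Steiner, L. Melischek, M. Trahms, K. J. Franke and F. von Oppen, arXiv:2212.06866.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, {\it Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, Berlin, 2012).
\bibitem{MSH} J. C. Mattingly, A. M. Stuart and D. J. Higham, Stochastic Process. Appl. {\bf 101}, 185 (2002).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap. VII.
\bibitem{Mach} L. Machura, M. Kostur, F. Marchesoni, P. Talkner, P. H\"anggi and J. \L uczka, J. Phys.: Condens. Matter {\bf 17}, S3741 (2005).
\end{thebibliography}
\end{document}
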